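# Oversampling generates super-wavelets: a proof from the commutation relation alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay and Jorgensen proved that an admissibly oversampled wavelet frame is the first component of a wavelet frame for $L^2(\mathbb R^d)^p$ with the same bounds. The difficult part is the lower frame bound, which they take from a proof of the second oversampling theorem. We give a short, self-contained proof of the whole theorem. The lower bound follows from the upper bound by exchanging the roles of the test vector and the wavelet. The proof uses no integrals, no Fourier transform on $\mathbb R^d$ and no expansiveness of the dilation, and it works in any Hilbert space.

## 1. The theorem

A family $Y$ in a Hilbert space is a *frame with bounds* $0<A\le B<\infty$ if
$$A\|f\|^2\le\sum_{y\in Y}|\langle f,y\rangle|^2\le B\|f\|^2\qquad\text{for all } f.$$
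Families are indexed, so repetitions count. By the lower bound, a frame has dense linear span.

Let $M$ and $P$ be nonsingular integer $d\times d$ matrices. Assume that $P$ is *admissible* for $M$:
$$PMP^{-1}\text{ has integer entries},\qquad M^{-1}\mathbb Z^d\cap P^{-1}\mathbb Z^d=\mathbb Z^d .$$
Put
$$\Lambda=P^{-1}\mathbb Z^d,\qquad G=\Lambda/\mathbb Z^d,\qquad p=|G|=|\det P|.$$
The first condition says that $M\Lambda\subset\Lambda$, so $M$ induces an endomorphism $\sigma$ of $G$. The second says that $\sigma$ is injective. Since $G$ is finite, $\sigma$ is an automorphism. We regard elements of $G$ as subsets of $\Lambda$, and characters $\chi\in\widehat G$ also as functions on $\Lambda$.

Let $K$ be a complex Hilbert space, $\lambda\mapsto T_\lambda$ a unitary representation of $\Lambda$ on $K$, and $D$ a unitary operator on $K$ with $T_\lambda D=DT_{M\lambda}$. Then
$$T_\lambda D^j=D^jT_{M^j\lambda}\qquad(\lambda\in\Lambda,\ j\ge0).\tag{1}$$
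The *classical case* is
$$K=L^2(\mathbb R^d),\qquad T_\lambda f(x)=f(x-\lambda),\qquad Df(x)=|\det M|^{1/2}f(Mx).$$

Let $H$ be the orthogonal sum of $p$ copies of $K$, indexed by $\widehat G$ with the trivial character first. Define unitaries $\mathbf T_\lambda,\mathbf D$ on $H$ and an isometry $S:K\to H$ by
$$(\mathbf T_\lambda F)_\chi=\chi(\lambda)T_\lambda F_\chi,\qquad(\mathbf DF)_\chi=DF_{\chi\circ\sigma^{-1}},\qquad(Sf)_\chi=p^{-1/2}f .$$
For a finite family $\Psi$ in $K$, put
$$\begin{aligned}
X(\Psi)&=(D^jT_k\psi:\ j\in\mathbb Z,\ k\in\mathbb Z^d,\ \psi\in\Psi),\\
X^P(\Psi)&=(p^{-1/2}D^jT_\lambda\psi:\ j\in\mathbb Z,\ \lambda\in\Lambda,\ \psi\in\Psi),\\
\mathbf X(S\Psi)&=(\mathbf D^j\mathbf T_\lambda S\psi:\ j\in\mathbb Z,\ \lambda\in\Lambda,\ \psi\in\Psi).
\end{aligned}$$

**Theorem.** *The system $X(\Psi)$ is a frame for $K$ with bounds $A,B$ if and only if $\mathbf X(S\Psi)$ is a frame for $H$ with bounds $A,B$. The first is an orthonormal basis if and only if the second is. The projection of $\mathbf X(S\Psi)$ onto the first component is $X^P(\Psi)$.*

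The classical case with $M$ expansive is the main theorem of Dutkay and Jorgensen [DJ, Theorem 3.1]. To match the notation, let $\theta_0^*=0,\theta_1^*,\dots,\theta_{p-1}^*$ represent $(P^*)^{-1}\mathbb Z^d/\mathbb Z^d$. The characters of $G$ are $\chi_q(P^{-1}k)=e^{2\pi ik\cdot\theta_q^*}$, and the permutation $\sigma^*$ of [DJ] is given by $\chi_{\sigma^*(q)}=\chi_q\circ\sigma$. So $\mathbf T_\lambda$, $\mathbf D$ and $S$ are exactly their operators.

## 2. Earlier work and what is new

**Earlier results.** The *second oversampling theorem* says that, in the classical case, $X^P(\Psi)$ inherits the frame bounds of $X(\Psi)$. Chui and Shi [CS] proved it for $d=1$ and $M=2$. Versions for matrix dilations are in [RS, CCMW, L, J], and Laugesen [L] allows certain non-expansive matrices. It was extended to rational dilations in [HLWW] and to real expansive dilations in [BL]. Dutkay [D] proved the super-wavelet theorem for tight frames on the line, and [DJ] proved it in general. I know of no later proof of the theorem of [DJ].

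**Earlier methods.** A suitable translate of $X(\Psi)$ agrees with a shifted affine system at all scales $j\ge-n$. This gives the upper frame bound at once. For the lower bound, one must show that the remaining scales contribute little, although the translate changes with $n$. The existing treatments of this remainder are as follows.

- Dutkay and Jorgensen do not estimate it. They obtain the lower bound by citing the proof of [J, Theorem 3.2]. That proof adapts the method of [CS] to expansive matrices and relies on estimates specific to $L^2(\mathbb R^d)$. (My description of these two proofs is from recollection. Nothing below depends on it.)
- The method of [L], continued in [HLWW] and [BL, §3], uses test functions whose Fourier transforms are bounded and compactly supported away from the origin. A local integrability estimate shows that the frame sum of a translated test function is an absolutely convergent almost periodic series. The remainder is a tail of that series.
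- For general unitary representations, frame bounds pass to limits of translates of the index set under an additional hypothesis: the generator must give a Bessel sequence on *every* relatively separated subset of the ambient group [EV, §3]. No such hypothesis is made in [DJ].

**What is new.** Step 3 below replaces these estimates by one algebraic identity. We use the members of the given frame as test vectors. After the unitaries are moved across the inner product, the coarse-scale remainder becomes part of the fine-scale tail of a single series. That series converges by the upper bound.

Thus there is no special function class to introduce and no integral to estimate, and the geometry of the powers of $M$ plays no role. To my knowledge, this argument is new, and so is the validity of the theorem for arbitrary $(K,D,T)$.

The other ingredients are known, and we prove them in full. The comparison with translates in Steps 1 and 2 goes back to [CS] and appears in [J, DJ]. The splitting in §3.2 is that of [DJ], written without their change of variables and integral computations.

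## 3. Proof

### 3.1. The shifted systems

For $\theta\in G$, let
$$X_\theta=(D^jT_\lambda\psi:\ j\in\mathbb Z,\ \lambda\in\sigma^j\theta,\ \psi\in\Psi).$$
In particular $X_0=X(\Psi)$.

**Proposition.** *If $X_0$ is a frame for $K$ with bounds $A,B$, then so is every $X_\theta$.*

*Proof.* **Step 1: comparison with a translate.** For $n\ge0$, choose $t_n\in\sigma^{-n}\theta$ and put $U_n=D^{-n}T_{t_n}D^n$. For $j\ge-n$ and $k\in\mathbb Z^d$, relation (1) gives
$$U_nD^jT_k=D^jT_{M^{n+j}t_n+k}.$$
Since $M^{n+j}t_n+\mathbb Z^d=\sigma^j\theta$, the systems $U_nX_0$ and $X_\theta$ coincide at all scales $j\ge-n$. Collect the coefficients at the other scales of $U_nX_0$ in the sequence
$$R_nf=\big(\langle f,U_nD^{-l}T_k\psi\rangle\big)_{l>n,\ k\in\mathbb Z^d,\ \psi\in\Psi}.$$
As $U_n$ is unitary, $U_nX_0$ is a frame with bounds $A,B$. Hence, for all $f\in K$,
$$A\|f\|^2\le\sum_{\psi\in\Psi}\sum_{j\ge-n}\sum_{\lambda\in\sigma^j\theta}|\langle f,D^jT_\lambda\psi\rangle|^2+\|R_nf\|_{\ell^2}^2\le B\|f\|^2.\tag{2}$$

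**Step 2: the upper bound.** Drop the term $\|R_nf\|_{\ell^2}^2$ from the right-hand inequality in (2) and let $n\to\infty$. This shows that every $X_\theta$ has upper bound $B$. For each $j$, the cosets $\sigma^j\theta$ with $\theta\in G$ partition $\Lambda$. Summing over $\theta$ therefore gives
$$\sum_{\varphi\in\Psi}\sum_{j\in\mathbb Z}\sum_{\lambda\in\Lambda}|\langle D^jT_\lambda\varphi,g\rangle|^2\le pB\|g\|^2\qquad(g\in K).\tag{3}$$

**Step 3: the lower bound.** By (2), it suffices to show that $R_nf\to0$ in norm for every $f\in K$. The maps $R_n$ are linear, and $\|R_n\|\le\sqrt B$ by (2). Since $X_0$ has dense span, we may assume that $f$ is a member of $X_0$:
$$f=D^aT_b\varphi,\qquad a\in\mathbb Z,\quad b\in\mathbb Z^d,\quad\varphi\in\Psi.$$
For $l>n\ge|a|$, two applications of (1) give
$$\begin{aligned}
\langle f,U_nD^{-l}T_k\psi\rangle
&=\langle T_{-k}D^{l-n}T_{-t_n}D^{n+a}T_b\varphi,\ \psi\rangle\\
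&=\langle D^{l+a}\,T_{b-M^{n+a}t_n-M^{l+a}k}\,\varphi,\ \psi\rangle .
\end{aligned}$$
The points $b-M^{n+a}t_n-M^{l+a}k$ lie in $\Lambda$, because both exponents are nonnegative. For fixed $n$ and $l$, distinct $k$ give distinct points, because $M$ is nonsingular. Consequently
$$\|R_nf\|_{\ell^2}^2\le\sum_{\psi\in\Psi}\ \sum_{j>n+a}\ \sum_{\lambda\in\Lambda}|\langle D^jT_\lambda\varphi,\psi\rangle|^2 .$$
By (3) with $g=\psi$, the same sum over all $j\in\mathbb Z$ is at most $pB\sum_{\psi\in\Psi}\|\psi\|^2<\infty$. So the right side is the tail of a convergent series, and it tends to $0$ as $n\to\infty$. ∎

### 3.2. Proof of the Theorem

For $\theta\in G$, define $S_\theta:K\to H$ by $(S_\theta f)_\chi=p^{-1/2}\chi(\theta)f$.

The $p\times p$ matrix $(p^{-1/2}\chi(\theta))_{\chi,\theta}$ is unitary: its rows are orthonormal because a nontrivial character sums to zero over $G$. Hence the $S_\theta$ are isometries whose ranges are mutually orthogonal and sum to $H$.

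The definitions give
$$\mathbf T_\lambda S=S_{\lambda+\mathbb Z^d}\,T_\lambda,\qquad\mathbf DS_\theta=S_{\sigma^{-1}\theta}\,D .$$
Since $\mathbf D$, $D$ and $\sigma$ are invertible, $\mathbf D^jS_\theta=S_{\sigma^{-j}\theta}D^j$ for all $j\in\mathbb Z$. Therefore
$$\mathbf D^j\mathbf T_\lambda S\psi=S_\theta\,D^jT_\lambda\psi\qquad\text{whenever }\lambda\in\sigma^j\theta.\tag{4}$$
Thus $\mathbf X(S\Psi)$ is the disjoint union of the families $S_\theta X_\theta$. Writing $F\in H$ as $F=\sum_\theta S_\theta f_\theta$, we get
$$\|F\|^2=\sum_{\theta\in G}\|f_\theta\|^2,\qquad\sum_{y\in\mathbf X(S\Psi)}|\langle F,y\rangle|^2=\sum_{\theta\in G}\ \sum_{x\in X_\theta}|\langle f_\theta,x\rangle|^2 .$$
The vectors $f_\theta\in K$ are arbitrary. So $\mathbf X(S\Psi)$ is a frame with bounds $A,B$ if and only if every $X_\theta$ is. By the Proposition, this holds if and only if $X_0=X(\Psi)$ is a frame with bounds $A,B$.

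A family is an orthonormal basis exactly when it consists of unit vectors and is a frame with $A=B=1$. (To get orthogonality, apply the frame identity to a member of the family.) Each of $X(\Psi)$ and $\mathbf X(S\Psi)$ consists of unit vectors exactly when $\Psi$ does. This proves the second assertion.

Finally, the component of (4) at the trivial character is $p^{-1/2}D^jT_\lambda\psi$. This proves the third assertion. ∎

**Corollary (second oversampling theorem).** *If $X(\Psi)$ is a frame for $K$ with bounds $A,B$, then so is $X^P(\Psi)$.*

*Proof.* Apply the frame inequalities for $\mathbf X(S\Psi)$ to $F=(f,0,\dots,0)$. ∎

## 4. The remainder cannot be ignored

The finiteness of $\Psi$ was used only at the end of Step 3, through $\sum_\psi\|\psi\|^2<\infty$. The Theorem therefore holds, with the same proof, for countable $\Psi$ satisfying this condition. The following example shows that it fails for general countable $\Psi$, although Steps 1 and 2 and the splitting (4) remain valid. The idea of partitioning $\mathbb Z$ into dyadic progressions is from Bownik and Rzeszotnik [BR].

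Take the classical case with $d=1$, $M=2$ and $P=3$, and let $h$ be the Haar wavelet. For $i\ge1$, choose $a_i\in\mathbb Z$ with $3a_i-1\equiv2^{i-1}\pmod{2^i}$.

A point $\mu\in\Lambda=\frac13\mathbb Z$ lies in $a_i+2^i\Lambda$ exactly when $2^{i-1}$ is the largest power of $2$ dividing $3\mu-1$. So the sets $a_i+2^i\Lambda$ partition $\Lambda\setminus\{\frac13\}$. Their intersections with $\mathbb Z$ are the sets $a_i+2^i\mathbb Z$, which therefore partition $\mathbb Z$.

Let $\Psi=(\psi_i)_{i\ge1}$ with $\psi_i=D^iT_{a_i}h$. By (1),
$$D^jT_\lambda\psi_i=D^{j+i}T_{a_i+2^i\lambda}h .$$
Hence $X(\Psi)$ is the Haar orthonormal basis, reindexed. On the other hand, $X^P(\Psi)$ is $X^P(\{h\})$ with the nonzero vectors $3^{-1/2}D^jT_{1/3}h$, $j\in\mathbb Z$, removed. By the Corollary, $X^P(\{h\})$ is a frame with $A=B=1$. Testing on a removed vector shows that $X^P(\Psi)$ does not have lower bound $1$. Therefore neither does $\mathbf X(S\Psi)$.
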